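\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\dif}{\mathcal D\mathrm{iff}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Parametrices, the Cauchy Kernel\\ and Lefschetz Numbers of Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cE$ be a holomorphic vector bundle over an $n$-dimensional complex manifold $X$. In [\emph{SIGMA} \textbf{7} (2011), 010], Ramadoss attaches a $2n$-form to each compactly supported Hochschild $0$-cycle $\alpha$ of differential operators on $\cE$, and states that its integral is a fixed multiple of the Lefschetz number of $\alpha$. We give a short proof of this formula, with the same constant, for all $X$, $\cE$ and $\alpha$. One correction is unavoidable: the Lefschetz number must involve the higher components of $\alpha$, and we show that the printed statement, which omits them, is false. For a global operator on a compact manifold no correction is needed, and we recover the theorem of Engeli and Felder. The proof rests on a parametrix for $\db$ and on Cauchy's formula. It uses no heat kernel estimates, no bounded geometry and no case of the Riemann--Roch theorem.
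\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 16E40; 32C38; 32L05; 58J20

\section{Introduction}

\textbf{1.1.} Fix a complex manifold $X$ of dimension $n\geq1$ and a holomorphic vector bundle $\cE$ of rank $r\geq1$ over it. Write $K^\bullet$ for the Dolbeault complex of $\cE$ and $\dif(\cE)$ for the sheaf of holomorphic differential operators. If $X$ is compact, a global section $\cD$ of $\dif(\cE)$ has the \emph{Lefschetz number}
\[
\str(\cD)=\sum_i(-1)^i\tr\big(\cD\,|\,H^i(X,\cE)\big).
\]
To extend this notion, consider the sheaf of DG-algebras $\cA=\Omega_X^{0,\bullet}\otimes_{\mathcal O_X}\dif(\cE)$, whose sections act on $K^\bullet$. Let $\cC$ be its sheaf of completed Hochschild chains, denoted $\widetilde{\mathrm{hoch}(\dif(\cE))}$ in \cite{R}. A $0$-chain in $\Gamma_c(X,\cC)$ is a finite sum $\alpha=\alpha_0+\alpha_1+\cdots$. Here $\alpha_k$ is a germ, along the diagonal of $X^{k+1}$, of a $(0,k)$-form with values in $\dif(\cE^{\boxtimes(k+1)})$.

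By a \emph{parametrix} we mean a properly supported pseudodifferential operator $h:K^\bullet\to K^{\bullet-1}$ for which $S=1-[\db,h]$ has a smooth kernel. Its \emph{width} is the supremum, over the support of its kernel, of a fixed Riemannian distance on $X$. A statement holds \emph{for narrow $h$} if it holds for all parametrices of sufficiently small width. For compactly supported sections $a_0,\dots,a_k$ of $\cA$ put
\begin{equation}\label{Ih}
I_h(a_0,\dots,a_k)=\sum_{j=0}^k(-1)^{j+|a_0|+\dots+|a_j|}
\str\big(a_0h\cdots a_{j-1}h\;a_jS\;a_{j+1}h\cdots a_kh\big).
\end{equation}
After choosing compactly supported representatives of the germs $\alpha_k$, we obtain a number
\[
I_h(\alpha)=\str(\alpha_0S)+\sum_{k\geq1}I_h(\alpha_k)
\]
(Section 2.3). For narrow $h$, this is our Lefschetz number of the cycle $\alpha$.

\medskip
\textbf{1.2.} Let $\psi_{2n}$ be a normalized, continuous, $GL_n$-basic Hochschild $2n$-cocycle of the algebra $\Diff_n=\C[[y_1,\dots,y_n]][\partial_1,\dots,\partial_n]$. Together with a Fedosov connection, it determines a map of complexes of sheaves
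\[
f_{\cE,\psi_{2n}}:\ \cC\longrightarrow\Omega_X^{2n-\bullet},
\]
introduced in \cite{EF,R} and constructed in Section 3.2 below. Let $c_{2n}$ be the alternating sum of the chains obtained from $(1,y_1,\partial_1,\dots,y_n,\partial_n)$ by permuting the last $2n$ entries. The cocycle $\tau_{2n}$ of \cite{FFS} spans the continuous Hochschild cohomology in degree $2n$. As in \cite{R}, it is scaled so that $\tau_{2n}(c_{2n})=1$. Thus
\[
[\psi_{2n}]/[\tau_{2n}]=\psi_{2n}(c_{2n}),
\]
and only this last number enters the proof.

\medskip
\textbf{1.3.} We prove the following two theorems in Section 3.4.

\begin{theorem}\label{main}
Let $X$ and $\cE$ be arbitrary, and let $\alpha\in\Gamma_c(X,\cC)$ be a $0$-cycle. For narrow $h$, the number $I_h(\alpha)$ has a value $I(\alpha)$ which depends only on the homology class of $\alpha$, and
\[
\int_Xf_{\cE,\psi_{2n}}(\alpha)=(2\pi i)^n\,\frac{[\psi_{2n}]}{[\tau_{2n}]}\,I(\alpha).
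\]
\end{theorem}

\begin{theorem}\label{global}
If $X$ is compact and $\cD\in\Gamma(X,\dif(\cE))$, then
\[
\int_Xf_{\cE,\psi_{2n}}(\cD)=(2\pi i)^n\,\frac{[\psi_{2n}]}{[\tau_{2n}]}\,\str(\cD).
\]
\end{theorem}

Theorem \ref{global} is \cite[Theorem 2]{R}. Its case $\psi_{2n}=\tau_{2n}$ is the theorem of Engeli and Felder \cite{EF}.

\medskip
\textbf{1.4.} Theorem \ref{main} is a corrected form of \cite[Theorem 1]{R}. That statement assumes bounded geometry, and in place of $I(\alpha)$ it has
\begin{equation}\label{printed}
\lim_{t\to\infty}\str\big(\alpha_0e^{-t\Delta}\big),
\end{equation}
where $\Delta$ is the $\db$-Laplacian. \emph{We do not prove the statement in that form, because it is false.}

Take $X=\mathbb P^1$ and $\cE=\mathcal O_X$. Choose a nonconstant smooth real function $u$ and a smooth $(1,0)$-vector field $\xi$ with $\xi(u)=|\partial u|^2$. Let $\alpha$ be the boundary of the $1$-chain $(\xi,u)$. The form $f_{\cE,\tau_2}(\alpha)$ is exact, so its integral vanishes. But $\alpha_0=[\xi,u]=|\partial u|^2$, and the kernel of $\Delta$ consists of the constants. Hence \eqref{printed} is the mean value of $|\partial u|^2$, which is positive. Section 3.5.1 gives a counterexample for every $X$ and $\cE$.

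In \cite[Remark 1]{R}, the limit \eqref{printed} is presented as the extension to $\cC$ of the cocycle of Feigin, Losev and Shoikhet \cite{FLS}. This relies on the claim in \cite{R1} that the value of that cocycle on a cycle depends only on $\alpha_0$, which the example refutes. The functional $I$ does extend the cocycle (Section 3.5.3), so Theorem \ref{main} is the statement intended in \cite{R}. For each $t$, the number $I(\alpha)$ equals $\str(\alpha_0e^{-t\Delta})$ plus explicit terms in $\alpha_1,\alpha_2,\dots$ (Section 3.5.2). We do not discuss the further results of \cite{R} on Shoikhet's lifting formula.

\medskip
\textbf{1.4.1.} The proof has three steps. The $0$-th homology of $\Gamma_c(X,\cC)$ is generated by coordinate balls, each contributing at most one dimension. Both sides of Theorem \ref{main} vanish on boundaries. Both can be evaluated by hand on the antisymmetrization of
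\[
(\phi\,d\bar z_n\cdots d\bar z_1,\ z_1,\dots,z_n),
\]
where $\phi$ is a bump function in a coordinate ball.

By comparison, \cite{EF} builds a cocycle from short-time heat kernel expansions and carries it through a \v Cech--Hochschild double complex over a triangulation. The argument in \cite{R} depends on \cite{R1,R2}. Those papers compare different bundles and different manifolds, and they obtain the constant from an algebraic index theorem on $\mathbb P^1$. Here the narrow parametrix replaces the estimates, and the explicit cycle replaces the \v Cech argument, the comparisons and the index theorem.

Apart from Cauchy's formula, we take for granted the Dolbeault lemma, the existence of parametrices for elliptic operators, the Schwartz kernel theorem and the basic properties of sheaf cohomology with compact supports. Theorem \ref{global} also uses the Hodge theorem.

\medskip
\textbf{1.5.} Several ingredients come from earlier work. The plan of comparing two functionals on a one-dimensional homology group is from \cite{FLS}, as is formula \eqref{Ih} when $S$ is the harmonic projection. Testing on a cycle supported in a ball is the idea of \cite{R2}, where the cycle is not explicit. Atiyah and Bott \cite{AB} and Toledo and Tong \cite{TT} computed Lefschetz numbers with parametrices. Proposition \ref{local} is part of a theorem of Brylinski--Getzler and Wodzicki \cite{BG,W}, and Proposition \ref{chain} is from \cite{EF,R}; we include proofs of both. The calculus of Section 2.1 is standard (compare \cite[Section 4]{G}), and Section 2.3 follows the pattern of Quillen's cocycles attached to an extension \cite{Q}. What we add is the use of narrow parametrices in \eqref{Ih}, the two evaluations in Section 3.3, and the correction above.

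\medskip
\textbf{Convention 0.} Commutators are graded and signs follow the Koszul rule. DG-algebras have differentials of degree $+1$, while Hochschild chains are graded homologically. A \emph{chart} is an open set $U\subset X$ with holomorphic coordinates $z_1,\dots,z_n$ identifying it with a ball, together with a holomorphic frame of $\cE|_U$. Lebesgue measure on a chart is $dV$. We shorten $\psi_{2n}$ to $\psi$ and $f_{\cE,\psi_{2n}}$ to $f$.

\section{Hochschild chains and the cocycle of a parametrix}

\textbf{2.1. Chains as words.} Let $(A,d)$ be a unital DG-algebra. Form $A\langle\e\rangle$ by freely adjoining a variable $\e$ of degree $-1$ with $d\e=1$, and put
\[
C(A)=A\langle\e\rangle\big/\big(A+[A,A\langle\e\rangle]\big).
\]
Each class has a unique representative in the span of the \emph{standard words}
\[
(a_0,\dots,a_k):=a_0\e a_1\e\cdots a_k\e .
\]
Such a word has \emph{length} $k$ and chain degree $k-\sum|a_i|$. Its image under $d$ has one nonstandard term, in which the last $\e$ is erased. For $k=0$ this term is $(-1)^{|a_0|}a_0$, which vanishes in $C(A)$. For $k\geq1$ it becomes standard on moving $a_k$ to the front. So $d$ induces the sum $\delta$ of the internal differential and the Hochschild boundary $b$, and $(C(A),\delta)$ is the Hochschild complex.

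For a closed element $u\in A$ of degree $0$, define derivations $\iota_u$ and $L_u$ of $A\langle\e\rangle$ by
\[
\iota_ua=0,\quad\iota_u\e=\e u\e,\qquad L_ua=[u,a],\quad L_u\e=0\qquad(a\in A).
\]
One checks on generators that the $\iota_u$ anticommute and that $[d,\iota_u]=[u,-]-L_u$. Hence
\begin{equation}\label{cartan}
[\delta,\iota_u]=-L_u\qquad\text{on }C(A).
\end{equation}
Put
\[
\langle u_1,\dots,u_p\rangle=\iota_{u_1}\cdots\iota_{u_p}\e=\sum_{\nu\in S_p}\sgn(\nu)\,\e u_{\nu(1)}\e\cdots u_{\nu(p)}\e .
\]
For instance, $c_{2n}=\langle y_1,\partial_1,\dots,y_n,\partial_n\rangle$. If the $u_i$ commute with each other, \eqref{cartan} gives
\begin{equation}\label{koszul}
\delta\big(a\langle u_1,\dots,u_p\rangle\big)=(da)\langle u_1,\dots,u_p\rangle
+\sum_{i=1}^p(-1)^{|a|+i}[u_i,a]\langle u_1,\dots,u_{i-1},u_{i+1},\dots,u_p\rangle .
\end{equation}

\medskip
\textbf{2.2. The complex $\cC$.} The length $k$ summand of $\cC$ is the sheaf of germs along the diagonal of $\Omega^{0,\bullet}_{X^{k+1}}\otimes_{\mathcal O}\dif(\cE^{\boxtimes(k+1)})$. A standard word with entries in $\cA$ corresponds to $\pm a_0\boxtimes\dots\boxtimes a_k$, with the sign obtained by moving the $\e$'s to the right. The internal differential then becomes $\db$. The operators $b$, $\iota_u$, $L_u$ and the identity \eqref{cartan} extend by continuity. Smooth functions act through the first factor, so the terms of $\cC$ are c-soft. We write $\cH_p$ for homology sheaves.

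\begin{proposition}\label{local}
For $p<2n$ we have $\cH_p(\cC)=0$. On each chart, $\cH_{2n}(\cC)$ is a quotient of the constant sheaf $\C$.
\end{proposition}

\begin{proof}
Work on a chart. Let $\cN^0\subset\cC$ be the subcomplex of holomorphic germs of form degree $0$. Filtering by length and applying the Dolbeault lemma shows that the inclusion is a quasi-isomorphism.

Let $L_1,\dots,L_{2n}$ be the operators $L_u$ for $u=\partial/\partial z_j$ and $u=-z_j$. They are chain maps of $\cN^0$, and by \eqref{cartan} they vanish on its homology. A germ of length $k$ is determined by its total symbol, a matrix function which is holomorphic in $z^0,\dots,z^k\in\C^n$ and polynomial in $\xi^0,\dots,\xi^k\in\C^n$. On symbols our operators are $\sum_i\partial/\partial z^i_j$ and $\sum_i\partial/\partial\xi^i_j$. In the variables $z^0,\xi^0,z^i-z^0,\xi^i-\xi^0$ they are therefore partial derivatives in $2n$ different coordinates. Let $\cN^j$ be the common kernel of $L_1,\dots,L_j$. Taking antiderivatives shows that
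\[
0\longrightarrow\cN^j\longrightarrow\cN^{j-1}\xrightarrow{\ L_j\ }\cN^{j-1}\longrightarrow0
\]
is exact.

Suppose that $\cN^0$ has no homology below degree $q$. By induction on $j$, the long exact sequences show that $\cN^j$ has no homology below degree $q-j$, and that the connecting maps are isomorphisms
\[
\cH_q(\cN^0)\cong\cH_{q-1}(\cN^1)\cong\dots\cong\cH_{q-2n}(\cN^{2n}).
\]
Indeed, the connecting maps commute with all the $L_i$, so at each step the next operator again acts by zero on the lowest homology sheaf. The last sheaf vanishes if $q<2n$. Starting from $q=0$, we obtain the first assertion, and then $\cH_{2n}(\cN^0)\cong\cH_0(\cN^{2n})$. The $0$-chains of $\cN^{2n}$ are the constant matrices, and their commutators $[m,m']=b(m,m')$ are boundaries in $\cN^{2n}$. Since commutators span a subspace of codimension one in $M_r(\C)$, the second assertion follows.
\end{proof}

\begin{corollary}\label{span}
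The space $H_0(\Gamma_c(X,\cC))$ is spanned by the images of the spaces $H_0(\Gamma_c(U,\cC))$, where $U$ runs over the charts. Each of the latter has dimension at most one.
\end{corollary}

\begin{proof}
On a real $2n$-manifold, $H^p_c$ vanishes on all sheaves for $p>2n$ \cite[Proposition 3.2.2]{KS}. So $H_c^{2n}$ is right exact. It also commutes with direct sums.

Let $\mathcal Z$ be the sheaf of $2n$-cycles, and let $\cH=\cH_{2n}(\cC)$. By Proposition \ref{local}, the complex $\cC_{2n}\to\cC_{2n-1}\to\cdots$ is a c-soft resolution of $\mathcal Z$. Moreover $\cC_{2n+1}\to\mathcal Z\to\cH\to0$ is exact, with c-soft first term. Hence for all open $V\subset X$,
\[
H_0(\Gamma_c(V,\cC))=H_c^{2n}(V,\mathcal Z)=H_c^{2n}(V,\cH),
\]
compatibly with extension by zero. The direct sum of the extensions by zero of the sheaves $\cH|_U$ maps onto $\cH$, which gives the first claim. The second holds because $H_c^{2n}(U,\cH)$ is a quotient of $H_c^{2n}(U,\C)=\C$.
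\end{proof}

\textbf{2.3. The cocycle $I_h$.} Parametrices of arbitrarily small width exist. To see this, choose Hermitian metrics and a properly supported, degree-preserving pseudodifferential inverse $Q$ of $\Delta$ modulo smoothing operators. Then $[\db,Q]$ is smoothing, so $\db^*Q$ is a parametrix. The kernel of a parametrix is smooth off the diagonal, so we may multiply it by any smooth function equal to $1$ near the diagonal.

Let $\cP$ be the algebra of properly supported operators on $K^\bullet$ which, together with their transposes, act continuously on smooth sections. With $d=[\db,-]$ it is a DG-algebra containing $\Gamma(X,\cA)$ and $h$. The smoothing operators in $\cP$ form an ideal. So does the space $\cS$ of operators with smooth, compactly supported kernel. On $\cS$, the supertrace is the integral of the pointwise supertrace of the kernel over the diagonal. Approximating by kernels of finite rank gives
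\begin{equation}\label{trace}
\str\,[\cP,\cS]=0,\qquad\text{and in particular}\quad\str(d\cS)=0.
\end{equation}

Let $\rho:\cP\langle\e\rangle\to\cP$ be the algebra map which fixes $\cP$ and sends $\e$ to $h$. Put
\[
\sigma=\rho\,d-d\,\rho .
\]
This is an odd derivation along $\rho$, with $\sigma(\cP)=0$ and $\sigma(\e)=S$. If $w=(a_0,\dots,a_k)$ and $a_0$ is compactly supported, then $\sigma(w)\in\cS$, and formula \eqref{Ih} reads
\[
I_h(w)=\str\sigma(w).
\]

\begin{proposition}\label{cocycle}
Let $w\in C(\cP)$ be a sum of standard words with compactly supported first entries.

$(1)$ We have $I_h(\delta w)=0$.

$(2)$ If $w$ is a $0$-cycle and its first entries lie in $\cS$, then $I_h(w)=\str(w_0)$, where $w_0\e$ is the component of length $0$.
\end{proposition}

\begin{proof}
By Section 2.1, $dw-\delta w$ is the sum of an element of $\cP$ and of commutators $[a,v]$. Here $a\in\cP$, and $v$ is a word beginning with one of the first entries of $w$.

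(1) We have $\sigma(\cP)=0$, $\sigma[a,v]=\pm[a,\sigma v]$ and $\sigma(dw)=-d\sigma(w)$. Now apply \eqref{trace}.

(2) Here $dw=w_0+\sum[a,v]$, and $\rho(w)$ and all the $\rho(v)$ lie in $\cS$. By \eqref{trace},
\[
I_h(w)=\str\rho(dw)-\str d\rho(w)=\str(w_0).\qedhere
\]
\end{proof}

\textbf{2.3.1.} For operators $a_i\in\Gamma_c(X,\cA)$ of bounded order, \eqref{Ih} is continuous in the coefficients of each $a_i$. By the kernel theorem, $I_h$ extends continuously to compactly supported sections over $X^{k+1}$. The identity $I_h\delta=0$ persists by density.

If the distance between the supports of $a_j$ and $a_{j+1}$ exceeds the width of $h$, then $a_jha_{j+1}=a_jSa_{j+1}=0$. So $I_h$ is supported on those $(x_0,\dots,x_k)$ whose consecutive distances are at most the width. Consequently, a compactly supported section which vanishes near the diagonal is annihilated by $I_h$ for narrow $h$. This shows that two choices of representatives for $\alpha$ give the same $I_h(\alpha)$ for narrow $h$. It also shows that, for each $\beta\in\Gamma_c(X,\cC)$,
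\begin{equation}\label{boundary}
I_h(\delta\beta)=0\qquad\text{for narrow }h.
\end{equation}

\section{Differential forms and the Lefschetz number formulae}

\textbf{3.1. Fedosov connections.} Put $B=M_r(\Diff_n)$ and $G=GL_n(\C)\times GL_r(\C)$. On a chart, a section of $\cA$ has the form $a=\sum_Ja_J\partial_z^J$, where the $a_J$ are matrices of $(0,\bullet)$-forms. Define $B$-valued forms
\[
a^\flat=\sum_{M,J}\frac1{M!}(\partial_z^Ma_J)\,y^M\partial_y^J,\qquad\omega^\flat=-\sum_jdz_j\,\partial_j .
\]
A Fedosov connection is given by a smooth choice, modulo $G$, of formal coordinates and a formal frame centred at each point of $X$ (see \cite[Section 2.3]{EF} and \cite[Section 3.1]{R}). Any such choice is allowed here. On a chart, it differs from the choice supplied by the chart by a smooth family $g$ of automorphisms of $\C[[y]]^r$ of the form
\[
(g_xv)(y)=m_x(y)\,v(\kappa_x(y)),\qquad m_x(y)=1+O(y),\quad\kappa_x(y)=y+O(y^2).
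\]
Put $\hat a=ga^\flat g^{-1}$ and $\omega=g\omega^\flat g^{-1}-dg\,g^{-1}$. Then
\begin{equation}\label{fedosov}
\widehat{aa'}=\hat a\,\hat a',\qquad\widehat{\db a}=d\hat a+[\omega,\hat a],\qquad d\omega+\omega^2=0.
\end{equation}
For $g=1$ these follow from the Leibniz rule, and they are preserved by gauge transformations. A change of chart acts on $(\hat a,\omega)$ by a $G$-valued gauge transformation.

\medskip
\textbf{3.2. The map $f$.} Our hypotheses on $\psi$ have the following meaning. It is \emph{normalized} if it vanishes whenever an entry other than the first is $1$. It is \emph{continuous} if, on operators of bounded order, it involves only finitely many Taylor coefficients. It is \emph{basic} if it is $GL_n$-invariant and $\psi\iota_u=0$ for all $u$ in $\mathfrak{gl}_n=\operatorname{span}(y_i\partial_j)$. The formula
\[
\psi^r(m_0\otimes D_0,\dots,m_{2n}\otimes D_{2n})=\tr(m_0\cdots m_{2n})\,\psi(D_0,\dots,D_{2n})
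\]
then defines a $G$-invariant cocycle of $B$, with $\psi^r\iota_u=0$ for $u\in\mathfrak g=\mathfrak{gl}_n\oplus\mathfrak{gl}_r$. We extend $\psi^r$ by zero to chains of other lengths and pull it back to $B\langle\e\rangle$. We apply it to $B\langle\e\rangle$-valued forms after moving the forms to the left.

On a chart, extend $a\mapsto\hat a$ multiplicatively to words by setting
\[
\hat\e=(1+\e\omega)^{-1}\e=\e-\e\omega\e+\e\omega\e\omega\e-\cdots,
\]
a finite sum, and define
\[
f(w)=\psi^r(\hat w).
\]
This is the shuffle formula of \cite[Section 3.2.3]{R}. For example, if $\omega=\sum dx_j\,\omega_j$ in real coordinates, then $f(\cD)=(-1)^n\sum\psi^r(\hat\cD,\omega_{j_1},\dots,\omega_{j_{2n}})\,dx_{j_1}\cdots dx_{j_{2n}}$. The factor $(-1)^n$ is absent in \cite{EF}, where $\partial_j$ precedes $y_j$ in $c_{2n}$.

\begin{proposition}\label{chain}
This formula defines a map of sheaves $f:\cC\to\Omega_X^{2n-\bullet}$ with $f\delta=df$.
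\end{proposition}

\begin{proof}
Let $p=1+\e\omega$. By \eqref{fedosov}, $dp=\omega+\e\omega^2=p\omega$. Therefore
\[
d\hat\e=-\omega\hat\e+p^{-1}=1-[\omega,\hat\e].
\]
Together with \eqref{fedosov}, this gives $\widehat{dw}=d\hat w+[\omega,\hat w]$ for every word $w$. Since $\psi^r$ vanishes on $B$, on $[B,B\langle\e\rangle]$ and on $d(B\langle\e\rangle)$, we obtain $f(\delta w)=df(w)$.

For a $B$-valued $1$-form $\theta$, let $\iota_\theta$ be the even derivation which kills $B$-valued forms and sends $\e$ to $\e\theta\e$. If $\omega$ is varied in the direction $\theta$ with the $\hat a$ held fixed, the series for $\hat\e$ shows that the derivative of $\hat w$ is $-\iota_\theta\hat w$. So adding a $\mathfrak g$-valued form to $\omega$ does not change $f$. As $\psi^r$ is also $G$-invariant, $f$ is independent of the chart. Finally, by continuity of $\psi$, the form $f(a_0,\dots,a_k)$ is a multidifferential expression in the coefficients of the $a_i$. It therefore extends to germs along the diagonal.
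\end{proof}

\textbf{3.3. A test cycle.} Let $U$ be a chart, and choose $\phi\in C_c^\infty(U)$ with $\int\phi\,dV=1$. Put
\[
\mu=\phi\,d\bar z_n\cdots d\bar z_1,\qquad\gamma_U=\mu\,\langle z_1,\dots,z_n\rangle\in\Gamma_c(U,\cC).
\]
Since $\db\mu=0$ and $[z_j,\mu]=0$, formula \eqref{koszul} shows that $\gamma_U$ is a $0$-cycle.

\begin{proposition}\label{formvalue}
$\displaystyle\int_Xf(\gamma_U)=(2i)^n\,r\,\psi(c_{2n})$.
\end{proposition}

\begin{proof}
Replacing $m_x(y)$ by $m_x(sy)$ and $\kappa_x(y)$ by $s^{-1}\kappa_x(sy)$, for $0\leq s\leq1$, joins $g$ smoothly to $1$. With this family, \eqref{fedosov} holds on $U\times[0,1]$. Hence $f(\gamma_U)$ becomes a closed, compactly supported $2n$-form on $U\times[0,1]$. By Stokes' theorem we may assume $g=1$.

Now $\hat z_j=z_j+y_j$, and the scalar $z_j$ may be dropped because $\psi$ is normalized. The substitution $\e\mapsto\hat\e$ is $\exp(-\iota_\omega)$, and $-\iota_\omega=\sum_j\iota_{\partial_j}dz_j$. Here $dz_j$ and $d\bar z_j$ act by left multiplication, and the operators $dz_j$, $d\bar z_j$, $\iota_{y_j}$, $\iota_{\partial_j}$ all anticommute. The part of $\hat\gamma_U$ of length $2n$ is thus
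\[
\phi^\flat\prod_j(d\bar z_j\,\iota_{y_j})\prod_j(\iota_{\partial_j}dz_j)\;\e
=\prod_j(d\bar z_j\,dz_j)\;\phi^\flat\langle y_1,\partial_1,\dots,y_n,\partial_n\rangle .
\]
We have $\prod_j(d\bar z_j\,dz_j)=(2i)^ndV$. In $\phi^\flat=\sum_M(\partial_z^M\phi)\,y^M/M!$, the coefficients with $M\neq0$ have integral zero. The term $M=0$ contributes $(2i)^n\psi^r(c_{2n})=(2i)^nr\,\psi(c_{2n})$.
\end{proof}

\begin{proposition}\label{tracevalue}
For narrow $h$, we have $I_h(\gamma_U)=r/\pi^n$.
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to the chart.} Represent $\gamma_U$ by cutting off the $z_j$ outside a compact neighbourhood $W\subset U$ of $\operatorname{supp}\phi$. For narrow $h$, the number $I_h(\gamma_U)$ involves only the values of the $z_j$ on $W$ and the kernel of $h$ on $W\times W$. Multiply the restriction of this kernel to $U\times U$ by a properly supported smooth function equal to $1$ near the diagonal and near $W\times W$. The result is a parametrix on $U$. So we may take $X=U$ and regard $\gamma_U$, without cutoffs, as a cycle in $C(\cP)$. By Proposition \ref{cocycle}, it suffices to find a homologous cycle with first entries in $\cS$ and to take the supertrace of its component of length $0$.

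\emph{Step 2. One variable.} Choose $\chi\in C_c^\infty(\C)$ equal to $1$ near $0$. Let $\eta_j$ be contraction with $\partial/\partial\bar z_j$, and let $*_j$ be convolution in the variable $z_j$. Put
\[
h_j=\eta_j\,\frac{\chi(\zeta)}{\pi\zeta}*_j,\qquad S_j=1-[\db,h_j],\qquad q_j=[z_j,h_j]=\eta_j\,\frac{\chi(\zeta)}{\pi}*_j .
\]
By Cauchy's formula, $\partial_{\bar\zeta}\big(1/(\pi\zeta)\big)$ is the Dirac mass at $0$. So $S_j$ is convolution in $z_j$ with the smooth function $-\partial_{\bar\zeta}\chi/(\pi\zeta)$. Thus both $S_j$ and $q_j$ are smoothing in the variable $z_j$.

\emph{Step 3. The product.} Introduce odd exterior variables $e_1,\dots,e_n$. For a convolution operator $Q$ with sufficiently small support, put
\[
\Phi(Q\,e_{j_1}\cdots e_{j_p})=\mu Q\,\langle z_{j_1},\dots,z_{j_p}\rangle .
\]
We take $\operatorname{supp}\chi$ so small that every operator $\mu Q$ below has its kernel compactly supported in $U\times U$. Formula \eqref{koszul} says that
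\[
\delta\Phi=(-1)^n\Phi\nabla,\qquad\text{where}\quad\nabla=[\db,-]-\sum_j[z_j,-]\frac{\partial}{\partial e_j}.
\]
We have $\nabla^2=0$, $\nabla e_j=0$ and $\nabla(h_je_j)=e_j-e_j'$, where
\[
e_j'=S_je_j-q_j .
\]
The operator $\nabla$ obeys the Leibniz rule on products whose $j$-th factor involves only the index $j$. Hence
\[
e_1\cdots e_n-e_1'\cdots e_n'=\nabla\sum_j(-1)^{j-1}e_1'\cdots e_{j-1}'\,(h_je_j)\,e_{j+1}\cdots e_n .
\]
So $\gamma_U=\Phi(e_1\cdots e_n)$ is homologous to $w=\Phi(e_1'\cdots e_n')$. Each first entry of $w$ contains either $S_j$ or $q_j$ for every $j$, and so lies in $\cS$. Proposition \ref{cocycle} now gives
\[
I_h(\gamma_U)=\str(w_0)=(-1)^n\str(\mu\,q_1\cdots q_n).
\]
On the diagonal, the kernel of $\mu\,q_1\cdots q_n$ is $\pi^{-n}\phi$ times $d\bar z_n\cdots d\bar z_1\,\eta_1\cdots\eta_n$. The latter is the projection onto $\cE$-valued $(0,n)$-forms, which has pointwise supertrace $(-1)^nr$. Therefore $I_h(\gamma_U)=r/\pi^n$.
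\end{proof}

\textbf{3.4. Proofs of the theorems.}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{boundary} and Proposition \ref{tracevalue}, the cycle $\gamma_U$ is not a boundary. By Corollary \ref{span}, it spans $H_0(\Gamma_c(U,\cC))$, and we can write
\[
\alpha=\sum_i\lambda_i\gamma_{U_i}+\delta\beta
\]
with finitely many charts $U_i$, scalars $\lambda_i$ and $\beta\in\Gamma_c(X,\cC)$. Put $\lambda=\sum\lambda_i$. For narrow $h$, \eqref{boundary} and Proposition \ref{tracevalue} give $I_h(\alpha)=r\lambda/\pi^n$. This number is independent of $h$ and is unchanged when a boundary is added to $\alpha$. By Propositions \ref{chain} and \ref{formvalue} and Stokes' theorem,
\[
\int_Xf(\alpha)=(2i)^nr\,\psi(c_{2n})\,\lambda=(2\pi i)^n\,\psi(c_{2n})\,I_h(\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
We must show that $I_h(\cD)=\str(\cD S)$ equals $\str(\cD)$. Let $\Pi$ be the harmonic projection, and let $H$ be $\db^*$ composed with the Green operator, so that $[\db,H]=1-\Pi$. The operator $R=HS-\Pi h$ is smoothing, and
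\[
[\db,R]=(1-\Pi)S-\Pi(1-S)=S-\Pi .
\]
Since $\cD$ commutes with $\db$, \eqref{trace} gives $\str(\cD S)-\str(\cD\Pi)=\str[\db,\cD R]=0$. By the Hodge theorem, $\str(\cD\Pi)=\str(\cD)$.
\end{proof}

\textbf{3.5. Remarks.} These compare $I(\alpha)$ with the limit \eqref{printed}. They are not used in the proofs above.

\medskip
\textbf{3.5.1.} The cycle $\gamma_U$ has no component of length $0$, so \eqref{printed} vanishes on it. Yet $\int_Xf(\gamma_U)\neq0$ whenever $[\psi]\neq0$. Thus for no $X$ and $\cE$ can $I(\alpha)$ be replaced in Theorem \ref{main} by a function of $\alpha_0$ alone.

\medskip
\textbf{3.5.2.} Suppose that the metric on $X$ is complete, as is assumed in \cite{R2}. For $t>0$ put
\[
R_t=\db^*\Big(\int_0^te^{-s\Delta}ds\Big)S-e^{-t\Delta}h .
\]
This operator has a smooth kernel, and the computation above gives $[\db,R_t]=S-e^{-t\Delta}$. For a $0$-cycle $\alpha$ we have $\db\alpha_0=-b\alpha_1$. Also $\str[\db,\alpha_0R_t]=0$, where supertraces are still integrals over the diagonal. Therefore, for narrow $h$ and every $t>0$,
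\[
I(\alpha)=\str\big(\alpha_0e^{-t\Delta}\big)+\str\big((b\alpha_1)R_t\big)+\sum_{k\geq1}I_h(\alpha_k).
\]
The last two terms are the ones missing from \cite[Theorem 1]{R}. When $[\psi]\neq0$, the printed formula holds for $\alpha$ exactly when their sum tends to $0$ as $t\to\infty$.

\medskip
\textbf{3.5.3.} Let $X$ be compact. The operator $H$ of Section 3.4 is a parametrix. Up to conventions for signs and ordering, $I_H$ is the cocycle of \cite[Section 3.1]{FLS}. Let $h$ be obtained by cutting off the kernel of $H$, and let $\rho_H,\rho_h$ be the corresponding maps of Section 2.3. Their difference is a map of $\cP$-bimodules which vanishes on $\cP$ and takes values in $\cS$. By \eqref{trace},
\[
I_H-I_h=\str\circ(\rho_H-\rho_h)\circ\delta .
\]
Hence $I$ agrees with $I_H$ on all Hochschild $0$-cycles of $\Gamma(X,\cA)$.

\end{document}
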